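\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\hatW}{\widehat{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Exact Jamming Threshold for Gaussian Channels with a Myopic Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much jamming power is needed to shut down a Gaussian arbitrarily varying channel (AVC) when the adversary first sees a noisy copy of the codeword. Let $P$ be the transmit power and $\sigma^2$ the variance of the adversary's observation noise. Without shared randomness, the capacity is positive below, and zero above, the threshold $P/2+(3/2-\sqrt2)\sigma^2$ if $\sigma^2\le(1+\sqrt2)P$, and $P\sigma^2/(P+\sigma^2)$ otherwise. This joins the classical thresholds for omniscient and blind adversaries, and closes the gap between the known bounds for every $\sigma^2$. The converse uses a new symmetrization attack, in which the posteriors of different messages are coupled through a common innovation process. The same attack shows that the capacity drops discontinuously as soon as the adversary ceases to be sufficiently myopic, so that the link is no longer equivalent to a bit-pipe. We also show that for adversarial bit flips, any amount of observation noise permits positive rate beyond the Plotkin bound.
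\end{abstract}

\section{Introduction}\label{sec:introduction}

The first thing one needs to know about a link under attack is whether any information can cross it. The answer matters well beyond the link itself. Kosut and Kliewer \cite{KK} extended the network equivalence theory of \cite{KEM} to arbitrarily varying channels (AVCs). They showed that an AVC acts as a bit-pipe at its random coding capacity whenever some node can reach both of its terminals at a positive rate, however small. Their adversary is blind, and for a blind adversary positivity is decided by the symmetrizability condition of \cite{CN88}. However, a jammer that can transmit into a channel can usually listen to it too. An adversary with a noisy view of the transmission is called \emph{myopic} \cite{Sarwate10,DJL}, and for such an adversary the positivity question has remained open even for a single Gaussian link.

In the Gaussian model \cite{Sarwate12,ZVJS} the sender has power $P$. The adversary observes the entire codeword in Gaussian noise of variance $\sigma^2$, and then adds a vector of power $\Lambda$. The two extreme cases are classical. The capacity vanishes at $\Lambda=P$ for a blind adversary \cite{CN91}, and at $\Lambda=P/2$ for an omniscient one \cite{Rankin,Blachman}. Between them, the closest earlier work is that of Zhang, Vatedka, Jaggi, and Sarwate \cite{ZVJS}, who consider a noiseless receiver. Let
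\beq\label{eq:D}
D=\frac{P\sigma^2}{P+\sigma^2}.
\eeq
In the \emph{sufficiently myopic} regime $\Lambda<D$, they show that the capacity is the same as with shared randomness, and is at least $\frac12\log(P/\Lambda)$. For $\Lambda>D$ their lower bound is the one for an omniscient adversary. They prove that the capacity is zero if $\Lambda>P(P+\sigma^2)/(2P+\sigma^2)$. This leaves a gap for every $0<\sigma^2<\infty$. For instance, if $\sigma^2=P$, these results place the threshold somewhere between $P/2$ and $2P/3$. Positivity conditions for myopic AVCs with finite alphabets have been studied in \cite{BDJLSW,YAZBJ}.

In this paper we close the gap. The threshold is
\beq\label{eq:threshold}
\Lambda^\star(P,\sigma^2)=
\begin{cases}
\dfrac P2+\Big(\dfrac32-\sqrt2\Big)\sigma^2 & \text{if }\sigma^2\le(1+\sqrt2)P\\[2ex]
\dfrac{P\sigma^2}{P+\sigma^2} & \text{otherwise,}
\end{cases}
\eeq
regardless of the amount of Gaussian noise at the receiver. If $\sigma^2=P$, it equals $(2-\sqrt2)P$. The threshold is strictly below the converse bound of \cite{ZVJS} for all $\sigma^2$. For $\sigma^2<(1+\sqrt2)P$ it is also strictly above $\max\{P/2,D\}$, and the additional range can be reached only by a randomized encoder. Our converse extends to positive rates. In particular, if $\Lambda>D$, the capacity is either zero or at least a quarter of a bit below $\frac12\log(P/\Lambda)$. For $\Lambda<P$, the sufficient myopia condition of \cite{ZVJS} is therefore also necessary, up to its boundary, for shared randomness to be of no use.

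The converse rests on a new attack. The adversary regards the codeword as its posterior mean plus an unknown residual. It pushes the mean halfway toward that of a fake transmission, as an omniscient adversary would \cite{Blachman}, and it adds the fake residual, as a blind adversary would \cite{CN91}. To make the push cheap, it generates the fake transmission from the same innovation process as the true one. The process we use is Eldan's stochastic localization \cite{Eldan,EM}. Coupling such processes through one Brownian motion appears in \cite{EMZ}, and the differential inequality we use for the mean-square error is the one behind the single-crossing property of \cite{GWSV}. For achievability we separate convex sets of output distributions, in the tradition of \cite{KW,Ahlswede}. We combine this with the idea from \cite{DJL,ZVJS} of using a codebook slightly too large for the adversary to decode.

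The paper is organized as follows. Sec.~\ref{sec:model} describes the model. In Sec.~\ref{sec:symmetrization} we introduce the attack, and in Sec.~\ref{sec:coupling} we construct the coupling that it requires. In Sec.~\ref{sec:positive} we derive a general sufficient condition for positive rate. Sec.~\ref{sec:gaussian} contains our main results. In Sec.~\ref{sec:example} we apply the sufficient condition to a binary example, and in Sec.~\ref{sec:networks} we draw consequences for equivalence and edge removal. Sec.~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

The \emph{Gaussian channel} has parameters $P,\Lambda,\sigma>0$ and $\tau\ge0$. At blocklength $n$, the input $X$ and the state $S$ are vectors in $\bbR^n$. The adversary observes $Z$ and the receiver observes $Y$, where
\beq
Z=X+\sigma G,\qquad Y=X+S+\tau\tilde G.
\eeq
Here $G$ and $\tilde G$ are independent standard Gaussian vectors. The constraints are $\|X\|^2\le nP$ and $\|S\|^2\le n\Lambda$. The model of \cite{ZVJS} is the case $\tau=0$.

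In Secs.~\ref{sec:positive} and~\ref{sec:example} we also consider the \emph{binary channel} of \cite{DJL}. There $X,S\in\{0,1\}^n$ and $Y=X\oplus S$, and $Z$ is obtained by flipping each bit of $X$ independently with probability $q\in(0,1/2]$. The only constraint is $\|S\|^2\le n\Lambda$, which limits the Hamming weight of $S$.

\emph{Notation}: We write $[K]=\{1,\ldots,K\}$ and $|x|^+=\max\{x,0\}$. Norms and distances are Euclidean. The symbol $\log$ has base 2, and $\ln$ has base $e$.

A code of rate $R$ consists of an encoder and a decoder. The encoder maps a message $W$, uniform on $[\lceil2^{nR}\rceil]$, to an admissible input $X$. The decoder maps $Y$ to an estimate $\hatW$. Both may use private randomness, but they share none. An \emph{attack} is a randomized map from $Z$ to an admissible state $S$, and may depend on the code. As a proof device we also use \emph{message-aware attacks}, which are randomized maps from $(W,Z)$ to an admissible $S$.

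\begin{definition}
A sequence of codes is \emph{reliable} if the supremum of $\Pr(\hatW\ne W)$ over all attacks vanishes as $n\to\infty$. The capacity $C$ is the supremum of the rates of reliable sequences.
\end{definition}

We will use \eqref{eq:threshold} in the variational form
\beq\label{eq:variational}
\Lambda^\star(P,\sigma^2)=\max_{0\le r\le P}\left\{\frac{P-r}{2}+\frac{r\sigma^2}{r+\sigma^2}\right\}.
\eeq
The two forms agree because the objective is strictly concave and is stationary at $r=(\sqrt2-1)\sigma^2$.

\section{Posterior Symmetrization Lemmas}\label{sec:symmetrization}

In this section and the next, the channel is Gaussian. Given a code, let $\mu_{w,z}$ be the conditional distribution of $X$ given $W=w$ and $Z=z$.

\begin{definition}
A \emph{symmetric coupling} is a tuple $(W,Z,W',Z')$ such that $(W,Z)$ is distributed as under the code, and the joint distribution is unchanged when $(W,Z)$ and $(W',Z')$ are exchanged. A \emph{center} is a vector $c=c(W,Z,W',Z')\in\bbR^n$ that is unchanged by this exchange.
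\end{definition}

\begin{lemma}\label{lemma:symmetrization}
Fix a symmetric coupling and a center $c$. Given $(W,Z,W',Z')$, draw $X\sim\mu_{W,Z}$ and $X'\sim\mu_{W',Z'}$ independently, and let
\beq\label{eq:event}
\calE=\left\{W\ne W',\ \|X-c\|^2\le n\Lambda,\ \|X'-c\|^2\le n\Lambda\right\}.
\eeq
Then some message-aware attack causes an error with probability at least $\Pr(\calE)/2$. If the conditional distribution of $(X',c)$ given $(W,Z)$ depends only on $Z$, then this attack does not use $W$.
\end{lemma}
\begin{IEEEproof}
Given $(W,Z)$, the adversary generates $(W',Z',X')$ from its conditional distribution. It sends $S=X'-c$ if this vector is admissible, and $S=0$ otherwise. Given $(W,Z)$, the true input has distribution $\mu_{W,Z}$ and is independent of the adversary's draws. So all variables have the joint distribution in the statement.

On $\calE$ we have
\beq
Y=X+X'-c+\tau\tilde G.
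\eeq
Exchanging $(W,Z,X)$ with $(W',Z',X')$ preserves this expression, the event $\calE$, and the joint distribution. Hence $\Pr(\calE,\hatW=W)=\Pr(\calE,\hatW=W')$. These two events are disjoint, so $\Pr(\calE,\hatW\ne W)\ge\Pr(\calE)/2$. The last claim holds because $S$ is a function of $(X',c)$.
\end{IEEEproof}

As a first application, we show that an adversary that is not sufficiently myopic may be assumed to know the message. It need not know the codeword, since the encoder may be randomized.

\begin{lemma}\label{lemma:aware}
Let $\Lambda>D$. For any reliable sequence of codes, the supremum of the probability of error over all message-aware attacks also vanishes.
\end{lemma}
\begin{IEEEproof}
Let $\eps_n\to0$ bound the probability of error under all attacks. Set $Z'=Z$, draw $W'$ from the posterior of the message given $Z$, and let $c=\alpha Z$ with $\alpha=P/(P+\sigma^2)$. This is a symmetric coupling, because $W$ and $W'$ are conditionally i.i.d.\ given $Z$. For each $x$ with $\|x\|^2\le nP$, the variable $\|(1-\alpha)x-\alpha\sigma G\|^2$ has mean at most $nD$ and variance $O(n)$, uniformly in $x$. Thus both norm conditions in \eqref{eq:event} hold with probability $1-o(1)$. The attack of Lemma~\ref{lemma:symmetrization} does not use $W$ here, so
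\beq
\Pr(W'\ne W)\le2\eps_n+o(1).
\eeq
Now take any message-aware attack. Running it with $W'$ in place of $W$ gives an ordinary attack. If the two runs use the same randomness, they produce the same state whenever $W'=W$. So the message-aware attack causes an error with probability at most $3\eps_n+o(1)$.
\end{IEEEproof}

\section{Innovation Coupling Lemma}\label{sec:coupling}

For a symmetric coupling, let $a$ be the mean of $\mu_{W,Z}$, and let $V$ be the trace of its covariance matrix. Define $a'$ and $V'$ likewise. With the center $c=(a+a')/2$,
\beq\label{eq:conditional_cost}
\bbE\left[\|X-c\|^2\,\middle|\,W,Z,W',Z'\right]=V+\tfrac14\|a-a'\|^2.
\eeq
We want to make this quantity small while keeping the two messages distinct. For $Q\in(D,P]$, define
\beq\label{eq:Phi}
\sigma_Q^2=\left(\frac1D-\frac1Q\right)^{-1},\qquad \Phi(Q)=\Lambda^\star(Q,\sigma_Q^2).
\eeq
Since $1/D=1/P+1/\sigma^2$, we have $\Phi(P)=\Lambda^\star(P,\sigma^2)$. Taking $r=Q$ in \eqref{eq:variational} shows that $\Phi(Q)\ge D$.

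\begin{lemma}\label{lemma:coupling}
Fix $Q\in(D,P]$, $R>\frac12\log(P/Q)$, and $\eta>0$. There is a constant $\kappa>0$ such that every sequence of rate-$R$ codes has symmetric couplings with $\Pr(W=W')\to0$ and
\beq\label{eq:coupling_goal}
\Pr\left(\max\{V,V'\}+\tfrac14\|a-a'\|^2\le n(\Phi(Q)+2\eta)\right)\ge\kappa.
\eeq
\end{lemma}
\begin{IEEEproof}
\emph{Continuous observation:} Let $t_1=1/\sigma^2$ and $\theta(t)=tX+B^\circ(t)$, where $B^\circ$ is a standard Brownian motion in $\bbR^n$ independent of $(W,X)$. We may take $Z=\sigma^2\theta(t_1)$. Let $\mu_w$ be the distribution of $X$ given $W=w$. Given $W=w$ and the path of $\theta$ up to time $t$, the distribution of $X$ is proportional to
\beq\label{eq:tilt}
\exp\left(\langle\theta(t),x\rangle-t\|x\|^2/2\right)\mu_w(dx).
\eeq
Denote its mean by $a_w(t,\theta(t))$ and its covariance by $\Sigma_w(t,\theta(t))$. By the innovation theorem \cite[Ch.~7]{LS} (see also \cite{EM}),
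\beq\label{eq:sde}
d\theta(t)=a_W(t,\theta(t))\,dt+dB(t),
\eeq
where $B$ is a standard Brownian motion with respect to the filtration generated by $W$ and $\theta$.

Since $X$ is bounded, so is $\nabla_\theta a_w=\Sigma_w$. Thus the drift in \eqref{eq:sde} is Lipschitz, and the equation has a unique strong solution from any initial condition. The natural logarithm $F$ of the total mass of \eqref{eq:tilt} satisfies $\nabla F=a_w$ and $\partial_tF+\frac12\Delta F+\frac12\|\nabla F\|^2=0$. Taking the gradient of this equation and applying It\^o's formula gives, along any solution of \eqref{eq:sde},
\beq\label{eq:martingale}
d\,a_W(t,\theta(t))=\Sigma_W(t,\theta(t))\,dB(t).
\eeq

\emph{Coupling $K$ transmissions:} Let $t_0=1/Q-1/P$, so that $t_0\ge0$ and $t_1-t_0=1/\sigma_Q^2$. Let $K$ be a constant to be chosen later. Draw $\theta_0$ with the distribution of $\theta(t_0)$. Then draw $W_1,\ldots,W_K$ independently from the posterior of $W$ given $\theta(t_0)=\theta_0$. Finally, take a \emph{single} Brownian motion $B$, independent of these variables. For $i\in[K]$, let $\theta_i$ solve \eqref{eq:sde} on $[t_0,t_1]$ with message $W_i$, driving motion $B$, and initial value $\theta_0$.

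By uniqueness, each $(W_i,\theta_i)$ is distributed as $(W,\theta)$ restricted to $[t_0,t_1]$. The $K$ pairs are exchangeable. With $Z_i=\sigma^2\theta_i(t_1)$, the tuple $(W_1,Z_1,W_2,Z_2)$ is therefore a symmetric coupling. We show that it has the required properties.

The variable $W_2$ is a randomized estimate of $W_1$ from $\theta_0$, and $\theta_0$ is the output of an ordinary Gaussian channel with capacity $\frac12\log(1+Pt_0)=\frac12\log(P/Q)<R$. By the strong converse for that channel \cite{Shannon59}, the largest probability of correct decoding among rate-$R$ codes with $\|X\|^2\le nP$ vanishes. This covers randomized codes, which are mixtures of deterministic ones. Hence $\Pr(W_1=W_2)\to0$. If $Q=P$, this probability is simply $1/\lceil2^{nR}\rceil$.

\emph{Residual variance forces correlation:} Write $a_i(t)$ and $\Sigma_i(t)$ for the mean and covariance along the $i$th solution. Write $\bar a(t)$ and $\bar\Sigma(t)$ for their averages over $i\in[K]$. Let $P_0=\frac1n\bbE\|X\|^2$ and $u(t)=\frac1n\bbE\tr\Sigma_i(t)$. For all $i$ and $t$,
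\beq\label{eq:energy}
nu(t)+\bbE\|a_i(t)\|^2=nP_0.
\eeq
Every symmetric $n\times n$ matrix satisfies $\tr\Sigma^2\ge(\tr\Sigma)^2/n$. So by \eqref{eq:martingale}, \eqref{eq:energy}, the It\^o isometry, and Jensen's inequality,
\beq\label{eq:decay}
u'(t)=-\frac1n\bbE\tr\Sigma_i(t)^2\le-u(t)^2.
\eeq
Because all solutions share $B$, we also have $d\bar a=\bar\Sigma\,dB$. The same steps give
\beq\label{eq:growth}
\bbE\|\bar a(t_1)\|^2\ge\bbE\|\bar a(t_0)\|^2+n\int_{t_0}^{t_1}u(t)^2\,dt.
\eeq

The linear estimate $Q\,\theta(t_0)$ of $X$ has mean-square error at most $nP/(1+Pt_0)=nQ$, so the same is true of $\bbE[X|\theta(t_0)]$. Knowing $W$ can only reduce this error. Moreover, $\bbE[\bar a(t_0)|\theta_0]=\bbE[X|\theta(t_0)=\theta_0]$. Therefore
\beq\label{eq:initial}
u(t_0)\le Q,\qquad \bbE\|\bar a(t_0)\|^2\ge n(P_0-Q).
\eeq

Let $v=u(t_1)$, and suppose first that $v>0$. Then $u>0$ on $[t_0,t_1]$, and \eqref{eq:decay} says that $(1/u)'\ge1$. Hence $1/u(t)\le1/v-(t_1-t)$. Define $r$ by $1/r=1/v-(t_1-t_0)$. Then
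\beq
0<r\le u(t_0)\le Q,\qquad v=\frac{r\sigma_Q^2}{r+\sigma_Q^2},\qquad u(t)\ge\frac1{1/r+t-t_0}.
\eeq
Integrating the square of the last bound gives $\int_{t_0}^{t_1}u^2\,dt\ge r-v$. If $v=0$, the same conclusion holds with $r=0$. Combining this with \eqref{eq:energy}, \eqref{eq:growth}, and \eqref{eq:initial},
\beq\label{eq:spread}
\bbE\left[\frac1K\sum_{i=1}^K\|a_i(t_1)\|^2-\|\bar a(t_1)\|^2\right]
\le n(P_0-v)-n(P_0-Q)-n(r-v)=n(Q-r).
\eeq

\emph{Selecting a pair:} Abbreviate $a_i=a_i(t_1)$ and $V_i=\tr\Sigma_i(t_1)\in[0,nP]$. Group the indices by the value of $\lfloor V_i/(n\eta)\rfloor$. There are at most $P/\eta+1$ groups. Choose $I$ uniformly from $[K]$, and then $J$ uniformly from the group containing $I$.

Given the $K$ solutions, the mean of $\|a_I-a_J\|^2$ is twice the within-group variance of the vectors $a_i$. This is at most twice their total variance, which is the quantity inside the expectation in \eqref{eq:spread}. Hence, by \eqref{eq:variational},
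\beq
\bbE\left[V_I+\tfrac14\|a_I-a_J\|^2\right]\le n\left(v+\frac{Q-r}{2}\right)\le n\Phi(Q).
\eeq
Define $\kappa_0$ by $2\kappa_0=\eta/(\Phi(Q)+\eta)$. By Markov's inequality, $V_I+\frac14\|a_I-a_J\|^2\le n(\Phi(Q)+\eta)$ with probability at least $2\kappa_0$. Also, $V_J\le V_I+n\eta$ always, and $\Pr(I=J)\le(P/\eta+1)/K$. Choose $K$ so that the last bound is at most $\kappa_0$. Then with probability at least $\kappa_0$, some pair $i\ne j$ satisfies
\beq
\max\{V_i,V_j\}+\tfrac14\|a_i-a_j\|^2\le n(\Phi(Q)+2\eta).
\eeq
By exchangeability and the union bound, the pair $(1,2)$ does so with probability at least $\kappa=\kappa_0/K^2$.
\end{IEEEproof}

\section{Positive Rate Conditions}\label{sec:positive}

The results of this section hold for both the Gaussian and the binary channel. They reduce achievability to a calculation at one fixed length $k$. In that calculation the adversary is charged for its average power, and must make two output distributions exactly equal.

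An \emph{input law} is a finitely supported distribution on the admissible inputs of length $k$. A \emph{strategy} is a randomized map from $Z$ to $S$ at length $k$, with no power constraint.

\begin{definition}
Let $\mu$ and $\mu'$ be input laws. Apply one strategy to each, obtaining states $S,S'$ and outputs $Y,Y'$. The \emph{cost} of this pair of strategies is $\frac12(\bbE\|S\|^2+\bbE\|S'\|^2)$. The \emph{confusion cost} $\Gamma(\mu,\mu')$ is the infimum of the cost over all pairs for which $Y$ and $Y'$ have the same distribution.
\end{definition}

For an input law $\mu$ and a bounded continuous function $\phi$ of the output, define
\begin{align}
\psi_{\mu,\phi}(z,s)&=\sum_x\Pr(X=x|Z=z)\,\bbE[\phi(Y)|X=x,S=s],\\
h_{\mu,\phi}(z)&=\inf_s\left\{\psi_{\mu,\phi}(z,s)+\tfrac12\|s\|^2\right\},\label{eq:h}
\end{align}
where $X\sim\mu$. Let $\bar h(\mu,\phi)=\bbE h_{\mu,\phi}(Z)$. The function $\psi_{\mu,\phi}$ is continuous. Both $|\psi_{\mu,\phi}|$ and $|h_{\mu,\phi}|$ are at most $\sup|\phi|$.

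\begin{lemma}\label{lemma:duality}
If $\gamma=0$ or $0<\gamma<\Gamma(\mu,\mu')$, then there is a bounded continuous $\phi$ with
\beq
\bar h(\mu,\phi)+\bar h(\mu',-\phi)\ge\gamma.
\eeq
\end{lemma}
\begin{IEEEproof}
If $\gamma=0$, take $\phi=0$. Otherwise, identify a pair of strategies with the distributions of $(Z,S)$ and $(Z',S')$, whose first marginals are fixed. The pairs of cost at most $\gamma$ form a nonempty convex set. This set is tight and weakly closed, and hence weakly compact. For each bounded continuous $\phi$, the functional
\beq
\Delta_\phi=\bbE\phi(Y)-\bbE\phi(Y')=\bbE\psi_{\mu,\phi}(Z,S)+\bbE\psi_{\mu',-\phi}(Z',S')
\eeq
is affine and continuous. So the differences between the distributions of $Y$ and $Y'$, over pairs of cost at most $\gamma$, form a weakly compact convex set of signed measures. It does not contain $0$, since $\gamma<\Gamma(\mu,\mu')$. By the Hahn--Banach theorem, there is a $\phi$ with $\Delta_\phi\ge1$ for all such pairs.

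For $x\ge0$, let $g(x)$ be the infimum of $\Delta_\phi$ over pairs of cost at most $x$. This function is bounded, convex, and nonincreasing, so it has a subgradient $-\lambda\le0$ at $\gamma>0$. Thus every pair of finite cost satisfies $\Delta_\phi\ge1-\lambda(\text{cost}-\gamma)$. Replace $\phi$ by $\phi/\lambda$ if $\lambda>0$, and by $\gamma\phi$ if $\lambda=0$. In both cases every pair now satisfies
\beq\label{eq:lagrangian}
\Delta_\phi+\text{cost}\ge\gamma.
\eeq
By continuity, the infimum in \eqref{eq:h} may be taken over a countable set, so measurable strategies attain it to within any given error. Substituting these strategies into \eqref{eq:lagrangian} proves the lemma.
\end{IEEEproof}

\begin{theorem}\label{thm:positive}
If there are input laws $\mu_1,\ldots,\mu_K$ of length $k$ such that
\beq\label{eq:positive_condition}
\frac1{K^2}\sum_{i,j\in[K]}\Gamma(\mu_i,\mu_j)>k\Lambda,
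\eeq
then $C>0$.
\end{theorem}
\begin{IEEEproof}
Choose numbers $\gamma_{ij}=\gamma_{ji}$ as allowed in Lemma~\ref{lemma:duality}, whose average is $k\Lambda+6\eta$ for some $\eta>0$. The lemma provides functions $\phi_{ij}$, which we take to satisfy $\phi_{ji}=-\phi_{ij}$. Abbreviate $\psi_{ij}=\psi_{\mu_i,\phi_{ij}}$, and define $h_{ij}$ and $\bar h_{ij}$ in the same way. Then $\bar h_{ij}+\bar h_{ji}\ge\gamma_{ij}$. Let $b$ be an upper bound on all $|\phi_{ij}|$, and let $L=\lfloor n/k\rfloor$.

\emph{Encoding:} Assign to each message a word in $[K]^L$, in such a way that the words $(i_\ell)$ and $(j_\ell)$ of any two distinct messages satisfy
\beq\label{eq:outer}
\sum_{\ell=1}^L\gamma_{i_\ell j_\ell}\ge L(k\Lambda+5\eta).
\eeq
By Hoeffding's inequality and the union bound, independent uniform words have this property with high probability if the rate $R>0$ is small enough. To send the message with word $(i_\ell)$, the encoder draws blocks $X_\ell\sim\mu_{i_\ell}$ independently, and pads with zeros to length $n$.

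\emph{Decoding:} For messages $w\ne w'$ with words $(i_\ell)$ and $(j_\ell)$, compute
\beq
T_{ww'}=\sum_{\ell=1}^L\left[\phi_{i_\ell j_\ell}(Y_\ell)-\frac{\bar h_{i_\ell j_\ell}-\bar h_{j_\ell i_\ell}}2\right].
\eeq
The decoder outputs a message $w$ with $T_{ww'}>0$ for all $w'\ne w$, if there is one. There is at most one, since $T_{w'w}=-T_{ww'}$.

\emph{Probability of error analysis:} Suppose $w$ is sent, and fix $w'\ne w$ and any attack. Given the entire vectors $Z$ and $S$, the blocks $Y_\ell$ are independent, and $\phi_{i_\ell j_\ell}(Y_\ell)$ has mean $\psi_{i_\ell j_\ell}(Z_\ell,S_\ell)$. The blocks $Z_\ell$ are also independent. Two applications of Hoeffding's inequality show that, except with probability $2e^{-\eta^2L/(2b^2)}$,
\begin{align}
\sum_\ell\phi_{i_\ell j_\ell}(Y_\ell)
&\ge\sum_\ell\psi_{i_\ell j_\ell}(Z_\ell,S_\ell)-\eta L\\
&\ge\sum_\ell h_{i_\ell j_\ell}(Z_\ell)-\frac{n\Lambda}2-\eta L\label{eq:use_h}\\
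&\ge\sum_\ell\bar h_{i_\ell j_\ell}-\frac{n\Lambda}2-2\eta L,
\end{align}
where \eqref{eq:use_h} follows from \eqref{eq:h} and the power constraint. By \eqref{eq:outer} and $n\le(L+1)k$, this implies $T_{ww'}\ge(\eta L-k\Lambda)/2$, which is positive for large $L$. If $R>0$ is small enough, the union bound over $w'$ shows that the probability of error vanishes, uniformly over $w$ and over attacks.
\end{IEEEproof}

The analysis conditions on the message throughout. So these codes also have vanishing maximal probability of error against message-aware attacks.

\section{Gaussian Jamming Threshold}\label{sec:gaussian}

We now state our main result.

\begin{theorem}\label{thm:main}
For the Gaussian channel with any $P,\sigma>0$ and $\tau\ge0$,
\beq
C>0\ \text{ if }\Lambda<\Lambda^\star(P,\sigma^2),\qquad C=0\ \text{ if }\Lambda>\Lambda^\star(P,\sigma^2).
\eeq
\end{theorem}

The converse part is a special case of the following bound on the capacity.

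\begin{theorem}\label{thm:converse}
If $Q\in(D,P]$ and $\Lambda>\Phi(Q)$, then $C\le\frac12\log(P/Q)$. In particular, for every $\Lambda>D$,
\beq\label{eq:quarter}
C\le\left|\frac12\log\frac P\Lambda-\frac14\right|^+.
\eeq
\end{theorem}
\begin{IEEEproof}
Suppose there is a reliable sequence of codes with rate $R>\frac12\log(P/Q)$. Let $\eta=(\Lambda-\Phi(Q))/3$. Take the coupling from Lemma~\ref{lemma:coupling} and the center $c=(a+a')/2$. On the event in \eqref{eq:coupling_goal}, the conditional means of $\|X-c\|^2$ and $\|X'-c\|^2$ are at most $n(\Lambda-\eta)$, by \eqref{eq:conditional_cost}. By Markov's inequality, each of these variables is then at most $n\Lambda$ with conditional probability at least $\eta/\Lambda$. They are conditionally independent, so
\beq
\Pr(\calE)\ge\kappa(\eta/\Lambda)^2-\Pr(W=W').
\eeq
The right-hand side has a positive limit. By Lemma~\ref{lemma:symmetrization}, message-aware attacks keep the probability of error bounded away from zero. Since $\Lambda>\Phi(Q)\ge D$, this contradicts Lemma~\ref{lemma:aware}.

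To prove \eqref{eq:quarter}, we evaluate $\Phi$ using \eqref{eq:threshold}. If $\sigma_Q^2>(1+\sqrt2)Q$, then $\Phi(Q)=D$. Otherwise
\beq
\Phi(Q)\le\frac Q2+\Big(\frac32-\sqrt2\Big)(1+\sqrt2)Q=\frac Q{\sqrt2}.
\eeq
So if $\Lambda>D$, the first claim applies to every $Q\in(D,P]$ with $Q<\sqrt2\Lambda$. Letting $Q$ approach $\min\{P,\sqrt2\Lambda\}$ gives \eqref{eq:quarter}.
\end{IEEEproof}

For achievability we need codebooks that cannot be forged. When a word of one codebook is sent, the adversary should be unable to move it close to another codebook, no matter how much power it uses. The following lemma is proved in Appendix~\ref{appendix:unforgeable}.

\begin{lemma}\label{lemma:unforgeable}
Fix an integer $K$, numbers $r,\eps>0$, and $0<d<r\sigma^2/(r+\sigma^2)$. For all sufficiently large $k$, there are finite nonempty sets $\calC_1,\ldots,\calC_K\subset\{t\in\bbR^k:\|t\|^2\le k(r+\eps)\}$ with the following property. If $i\ne j$, $T$ is uniform on $\calC_j$, and $S$ is any randomized function of $T+\sigma G$, then
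\beq
\Pr\left(\dist(T+S,\calC_i)^2\le kd\right)\le\eps.
\eeq
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Converse:} Apply Theorem~\ref{thm:converse} with $Q=P$.

\emph{Achievability:} Fix $r\in(0,P)$, $0<\eps<P-r$, $0<d<r\sigma^2/(r+\sigma^2)$, and $K$. Take the sets from Lemma~\ref{lemma:unforgeable}. Let $u_1,\ldots,u_K\in\bbR^K$ be orthogonal vectors of squared norm $k(P-r-\eps)$. Let $\mu_i$ be the distribution of $(u_i,T)$, with $T$ uniform on $\calC_i$. This is an input law of length $K+k$.

Let $i\ne j$, and consider strategies of finite cost that make the output distributions for $\mu_i$ and $\mu_j$ equal. Write the states as $(S_1,S_2)$ and $(S_1',S_2')$, split in the same way as the inputs. The characteristic function of the receiver's noise has no zeros, so that noise can be canceled. Hence
\beq\label{eq:equal_laws}
(u_i+S_1,\ T+S_2)\quad\text{and}\quad(u_j+S_1',\ T'+S_2')
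\eeq
have the same distribution, where $T'$ is uniform on $\calC_j$.

Taking means of the first components gives $\bbE S_1-\bbE S_1'=u_j-u_i$. Therefore
\beq
\tfrac12\left(\bbE\|S_1\|^2+\bbE\|S_1'\|^2\right)\ge\tfrac14\|u_i-u_j\|^2=\tfrac12k(P-r-\eps).
\eeq
The first $K$ coordinates of the adversary's observation are independent of $T'$ and of the other coordinates, so Lemma~\ref{lemma:unforgeable} applies to $S_2'$. It gives $\dist(T'+S_2',\calC_i)^2>kd$ with probability at least $1-\eps$. By \eqref{eq:equal_laws}, the same holds for $T+S_2$. But $T\in\calC_i$, so $\|S_2\|\ge\dist(T+S_2,\calC_i)$, and hence $\bbE\|S_2\|^2\ge(1-\eps)kd$. Exchanging $i$ and $j$ gives the same bound for $S_2'$. We conclude that
\beq
\Gamma(\mu_i,\mu_j)\ge k\left[\frac{P-r-\eps}2+(1-\eps)d\right].
\eeq
By Theorem~\ref{thm:positive}, $C>0$ whenever
\beq
\Lambda<\left(1-\frac1K\right)\frac k{K+k}\left[\frac{P-r-\eps}2+(1-\eps)d\right].
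\eeq
Let $k\to\infty$, and then let $K\to\infty$, $\eps\to0$, and $d\to r\sigma^2/(r+\sigma^2)$. The supremum of the limit over $r\in(0,P)$ is \eqref{eq:variational}.
\end{IEEEproof}

Private randomness is essential in Theorem~\ref{thm:main}. For a deterministic encoder, $r=v=0$ in the proof of Lemma~\ref{lemma:coupling}, so that lemma holds with $Q/2$ in place of $\Phi(Q)$. The proof of Theorem~\ref{thm:converse} then rules out positive rate for $\Lambda>\max\{D,P/2\}$. These two numbers are the endpoint values in \eqref{eq:variational}, and both are strictly below $\Lambda^\star(P,\sigma^2)$ if $\sigma^2<(1+\sqrt2)P$.

\section{Binary Example}\label{sec:example}

Against an omniscient adversary that flips a fraction $\Lambda$ of the bits, the Plotkin bound rules out positive rate for $\Lambda>1/4$. The sufficiently myopic codes of \cite{DJL} require $\Lambda<q$, so they do not pass this limit when $q\le1/4$. The following application of Theorem~\ref{thm:positive} shows that arbitrarily little observation noise is enough to pass it. For other results on insufficiently myopic adversaries with binary inputs, see \cite{DJL,YAZBJ}.

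\begin{proposition}\label{prop:binary}
For the binary channel with any $q\in(0,1/2]$, there exists $\Lambda>1/4$ such that $C>0$.
\end{proposition}
\begin{IEEEproof}
Let $\beta=(q/(1-q))^4$. Fix an even $k$ with $1/(k-1)<\beta$, and partition the edges of the complete graph on $[k]$ into $k-1$ perfect matchings. Let $r>0$ be small. Constants in $O(\cdot)$ below depend only on $k$ and $q$.

For $b\in\{0,1\}$ and $j\in[k-1]$, define the input law $\mu_{b,j}$ as follows. For each edge $e$ of the $j$th matching, it gives probability $r$ to the word that differs from $(b,\ldots,b)$ exactly at the two ends of $e$. It gives the remaining probability to $(b,\ldots,b)$. Two words in its support differ in at most four positions, so their likelihoods for any observation $z$ are within a factor $1/\beta$ of each other. Thus, for every $z$ and every position $t$,
\beq\label{eq:posterior_bounds}
\Pr(X_t\ne b|Z=z)\ge\beta r,\qquad \Pr(X\ne(b,\ldots,b)|Z=z)=O(r).
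\eeq

\emph{Different values of $b$:} Under $\mu_{b,j}$ and any strategy, \eqref{eq:posterior_bounds} gives
\beq
\bbE(-1)^{Y_t\oplus b}=\bbE\left[(-1)^{X_t\oplus b}(1-2S_t)\right]\ge1-2r-2(1-2\beta r)\,\bbE S_t.
\eeq
If the outputs for $\mu_{0,j}$ and $\mu_{1,j'}$ have the same distribution, the two left-hand sides sum to zero. Adding the two inequalities and summing over $t$,
\beq
\frac1k\Gamma(\mu_{0,j},\mu_{1,j'})\ge\frac{1-2r}{2(1-2\beta r)}\ge\frac12-r+\beta r-O(r^2).
\eeq

\emph{Same $b$, different matchings:} We claim that $\Gamma(\mu_{b,j},\mu_{b,j'})\ge kr-O(r^2)$ for $j\ne j'$. We may take $b=0$, and consider only pairs of strategies with equal output distributions and cost at most $kr$. Then $\Pr(S\ne0)=O(r)$, so $\Pr(X\ne0,S\ne0)=O(r^2)$ by \eqref{eq:posterior_bounds}. The same holds for $(X',S')$. Let $1_e$ be the indicator word of an edge $e$ of the $j$th matching. Since $X'$ never equals $1_e$,
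\beq
r-O(r^2)\le\Pr(Y=1_e)=\Pr(Y'=1_e)\le\Pr(S'=1_e)+O(r^2).
\eeq
There are $k/2$ such words, each of weight two, so $\bbE\|S'\|^2\ge kr-O(r^2)$. The same bound holds for $S$, which proves the claim.

Averaging over all ordered pairs of the $2(k-1)$ input laws, the mean of $\Gamma/k$ is at least
\beq
\frac12\left(\frac12-r+\beta r\right)+\frac12\left(1-\frac1{k-1}\right)r-O(r^2)
=\frac14+\frac r2\left(\beta-\frac1{k-1}\right)-O(r^2).
\eeq
This exceeds $1/4$ for small $r$, so Theorem~\ref{thm:positive} applies.
\end{IEEEproof}

\section{Relation to Equivalence and Edge Removal}\label{sec:networks}

We now place the Gaussian channel in two-node networks like those of \cite{KK}. A finite AVC $p(y|x,s)$ is symmetrizable if, for some $p(s|x)$, the sum $\sum_sp(y|x,s)p(s|x')$ is symmetric in $x$ and $x'$. The next proposition shows that a Gaussian link with $\Lambda>\Lambda^\star(P,\sigma^2)$ cannot be super-activated by such a channel.

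\begin{proposition}
Theorem~\ref{thm:converse} remains true if the Gaussian channel is placed in parallel with any symmetrizable finite AVC, where the adversary chooses the states of both links after observing only $Z$.
\end{proposition}
\begin{IEEEproof}
Let $A$ be the input sequence of the finite AVC. In Lemma~\ref{lemma:symmetrization}, let the adversary draw $(X',A')$ from the conditional distribution of $(X,A)$ given message $W'$ and observation $Z'$. It then draws the $t$th state of the finite AVC from $p(s|A'_t)$, independently for each $t$. The conditional distribution of that link's output is symmetric in $A$ and $A'$, so the exchange argument still applies. The rest of the proof of Theorem~\ref{thm:converse} uses only Lemma~\ref{lemma:symmetrization} and the distribution of $(W,X,Z)$.
\end{IEEEproof}

A noiseless edge behaves very differently. Let $\calN_\delta$ consist of the Gaussian channel with $\tau=0$, in parallel with a bit-pipe of capacity $\delta\ge0$ that the adversary does not observe. Denote its capacity by $C(\calN_\delta)$.

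\begin{proposition}
If $D<\Lambda<P$, then for every $\delta>0$,
\beq\label{eq:edge}
C(\calN_\delta)-C(\calN_0)\ge\min\left\{\frac14,\ \frac12\log\frac P\Lambda\right\}.
\eeq
Hence the Gaussian channel is not equivalent to a bit-pipe of any capacity.
\end{proposition}
\begin{IEEEproof}
By \eqref{eq:quarter}, it suffices to achieve every $R<\frac12\log(P/\Lambda)$ on $\calN_\delta$. We use list decoding followed by a hash, as in \cite{Langberg,KK}. Choose $d>\Lambda$ with $R<\frac12\log(P/d)$, and draw codewords uniformly from the sphere of radius $\sqrt{nP}$. Take a net of mesh $(\sqrt d-\sqrt\Lambda)\sqrt n$ and size $e^{O(n)}$ in the ball of possible outputs. Apply Lemma~\ref{lemma:tools} of the Appendix to the indicators of the balls of radius $\sqrt{nd}$ around the net points. This yields a codebook with $O(n)$ codewords within distance $\sqrt{n\Lambda}$ of any output.

View the message as a polynomial of degree $O(n)$ over a field of size between $n^3$ and $2n^3$. The encoder sends a random field element, and the value of the polynomial there, over the bit-pipe. This takes $O(\log n)$ bits. The element is independent of the message and of the receiver's list, so the probability that some wrong list entry has the same value is $O(1/n)$. This proves \eqref{eq:edge}. If the channel were equivalent to a bit-pipe, the left-hand side of \eqref{eq:edge} would equal $\delta$, which is impossible for small $\delta$.
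\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have found the jamming power at which a myopic adversary shuts down a Gaussian link. Together with \cite{ZVJS}, this divides the range $\Lambda<P$ for a noiseless receiver into three parts. Below $D$, shared randomness is of no use. Between $D$ and $\Lambda^\star$, the capacity is positive but strictly smaller than with shared randomness. Above $\Lambda^\star$, it is zero. The middle part is nonempty exactly when $\sigma^2<(1+\sqrt2)P$.

We have not settled the boundary point $\Lambda=\Lambda^\star$, nor the value of the capacity in the middle part, which at $\sigma=0$ becomes the open problem of the best rate of spherical codes. The exact threshold for the binary channel and a full equivalence theory for networks with myopic adversaries also remain open.

\appendices

\section{Proof of Lemma~\ref{lemma:unforgeable}}\label{appendix:unforgeable}

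We use the standard fact that a ball of radius $L\sqrt k$ in $\bbR^k$ has a net of mesh $\xi\sqrt k$ with at most $(1+2L/\xi)^k$ points. We also need two elementary estimates.

\begin{lemma}\label{lemma:tools}
\begin{enumerate}
\item Let $T_1,\ldots,T_M$ be i.i.d., and let $f_1,\ldots,f_H$ take values in $[0,b]$ and satisfy $\bbE f_h(T_1)\le a$. Then
\beq\label{eq:maximal}
\bbE\max_{h\in[H]}\sum_{m=1}^Mf_h(T_m)\le2Ma+b\ln H.
\eeq
\item Let $T$ be a rotation-invariant random vector in $\bbR^k$, $k\ge2$, with $\|T\|^2\ge k\rho$. If $d<\rho$, then for every $y$,
\beq\label{eq:cap}
\Pr(\|T-y\|^2\le kd)\le(d/\rho)^{(k-1)/2}.
\eeq
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Since $e^x\le1+2x$ on $[0,1]$, we have $\bbE\exp(\sum_mf_h(T_m)/b)\le e^{2Ma/b}$. Summing over $h$ and applying Jensen's inequality gives \eqref{eq:maximal}.

For \eqref{eq:cap}, condition on $\|T\|$. The ball around $y$ meets the sphere of that radius in a cap, possibly empty, of diameter at most $2\sqrt{kd}$. Its half-angle $\vartheta$ therefore satisfies $\vartheta<\pi/2$ and $\sin^2\vartheta\le d/\rho$. The probability of the cap is $\int_0^\vartheta\sin^{k-2}x\,dx\big/\int_0^\pi\sin^{k-2}x\,dx$. In the numerator substitute $\sin x=\sin\vartheta\sin x'$, for which $dx\le\sin\vartheta\,dx'$. This bounds the ratio by $\sin^{k-1}\vartheta$.
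\end{IEEEproof}

\emph{Random construction:} Let $v=r\sigma^2/(r+\sigma^2)$ and $I=\frac12\ln(r/v)$. Fix $d<d_1<d_2<v$. Choose $0<\delta<\min\{\eps,r\}$ so small that
\beq\label{eq:delta}
I+3\delta<\frac12\ln\frac{r-\delta}{d_2}.
\eeq
Let $\nu$ be the distribution of $\sqrt r\,G$ in $\bbR^k$, conditioned on its squared norm lying between $k(r-\delta)$ and $k(r+\delta)$. For large $k$, the density of $\nu$ is at most twice that of $\sqrt r\,G$. Each codebook consists of $M=\lceil e^{k(I+2\delta)}\rceil$ points, all drawn independently from $\nu$.

Fix $i\ne j$, and write $\calC_i=\{T_1,\ldots,T_M\}$ and $\calC_j=\{T_1',\ldots,T_M'\}$. For $x>0$, let $\calC_i^x=\{y:\dist(y,\calC_i)^2\le kx\}$.

\emph{The neighborhood of $\calC_i$ misses every Gaussian posterior:} Define
\beq
\zeta=\sup_{y\in\bbR^k}\Pr\left(y+\sqrt v\,G\in\calC_i^{d_1}\,\middle|\,\calC_i\right).
\eeq
We claim that $\bbE\zeta\to0$. If $\|y\|>(\sqrt{r+\delta}+\sqrt{d_1}+2\sqrt v)\sqrt k$, the probability is at most $\Pr(\|G\|\ge2\sqrt k)$, which vanishes. Any other $y$ is within $(\sqrt{d_2}-\sqrt{d_1})\sqrt k$ of a point $\tilde y$ in a fixed net of size $e^{O(k)}$. For such $y$, the probability is at most $\sum_mf_{\tilde y}(T_m)$, where
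\beq
f_{\tilde y}(t)=\Pr\left(\|\tilde y+\sqrt v\,G-t\|^2\le kd_2\right).
\eeq
Among balls of a given radius, the centered one has the largest Gaussian measure \cite{Anderson}. So $f_{\tilde y}\le\Pr(v\|G\|^2\le kd_2)$, which is exponentially small in $k$ because $d_2<v$. By \eqref{eq:cap} and \eqref{eq:delta},
\beq
M\,\bbE f_{\tilde y}(T_1)\le M\left(\frac{d_2}{r-\delta}\right)^{(k-1)/2}=O(e^{-k\delta}).
\eeq
Both terms in \eqref{eq:maximal} therefore vanish, which proves the claim.

\emph{The posterior under $\calC_j$ behaves like a Gaussian posterior:} Let $p(z|t)$ be the density of $t+\sigma G$, and let $p(z)$ be the density of $\sqrt{r+\sigma^2}\,G$. Let $b=e^{k(I+\delta)}$, and define
\beq
f_{z,s}(t)=\frac{p(z|t)}{p(z)}\,\mathbf 1\{p(z|t)\le b\,p(z)\}\,\mathbf 1\{t+s\in\calC_i^{d_1}\}.
\eeq
If $T_m'+s\in\calC_i^d$ for some $m$, then $\|s\|\le(2\sqrt{r+\delta}+\sqrt d)\sqrt k$. Fix a net in this ball with mesh $(\sqrt{d_1}-\sqrt d)\sqrt k$ and size $e^{O(k)}$. Rounding $s$ to the net moves points of $\calC_i^d$ into $\calC_i^{d_1}$. Thus, for $T$ uniform on $\calC_j$ and every randomized function $S$ of $T+\sigma G$, we have $\Pr(T+S\in\calC_i^d)\le\alpha_1+\alpha_2$, where
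\begin{align}
\alpha_1&=\frac1M\sum_{m=1}^M\int p(z|T_m')\,\mathbf 1\{p(z|T_m')>b\,p(z)\}\,dz,\\
\alpha_2&=\int p(z)\max_{s\text{ in the net}}\frac1M\sum_{m=1}^Mf_{z,s}(T_m')\,dz.
\end{align}
These two quantities depend only on the codebooks.

For a Gaussian input $T$ of variance $r$, the variable $\ln(p(Z|T)/p(Z))$ is a sum of $k$ i.i.d.\ terms with mean $I$. The law of large numbers and the bound on the density of $\nu$ give $\bbE\alpha_1\to0$. For the same input, the posterior given $Z=z$ is a translate of $\sqrt v\,G$, and its density with respect to the prior is $p(z|t)/p(z)$. Hence $\bbE[f_{z,s}(T_1')|\calC_i]\le2\zeta$ for all $z$ and $s$. Applying \eqref{eq:maximal} for each $z$, conditionally on $\calC_i$,
\beq
\bbE\alpha_2\le4\,\bbE\zeta+\frac bM\,O(k)\le4\,\bbE\zeta+O(ke^{-k\delta})\to0.
\eeq
So the sum of $\alpha_1+\alpha_2$ over the $K(K-1)$ ordered pairs $(i,j)$ has vanishing mean. For large $k$, some choice of codebooks makes this sum at most $\eps$, which proves the lemma.

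\end{document}
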